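\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\s}{\mathfrak s}
\newcommand{\Res}{\operatorname{Res}}

\title{\bf Pseudo-potentials and the complete set of nonlocal symmetries of Camassa--Holm type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shadows of nonlocal symmetries of the Camassa--Holm and Dullin--Gottwald--Holm equations, and of their $N$--component extensions, are determined in every finite-dimensional analytic covering, with no restriction on their order or form. Each shadow is given by a residue formula built from the quadratic pseudo-potential of the equation, and the data in this formula are unique. It is then decided which isospectral shadows extend to true symmetries of an irreducible finite-dimensional covering: they are those whose principal parts, at the regular values of the spectral parameter, are squares of eigenfunctions.
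\end{abstract}

\section{Introduction}

The aim of this paper is to find all the nonlocal symmetries of the Camassa--Holm equation \cite{CH}, of its dispersive version \cite{DGH}, and of the multi-component systems which extend them \cite{CLZ,HI,BKM}. The starting point is Reyes' paper \cite{R}. There the scalar equations are placed in a family which describes pseudo-spherical surfaces. Their quadratic pseudo-potential yields a solution of the linearized equation, and this solution is extended to a symmetry of a three-dimensional covering and integrated. One is led to ask which other nonlocal solutions of the linearized equation exist, and which of them can be extended in the same way.

Recall from the theory of Krasil'shchik and Vinogradov \cite{KV} that a {\em covering} adds nonlocal variables to an equation by means of a compatible first order system. A {\em shadow} is a solution of the linearized equation which may depend on these variables, and it is a {\em symmetry} if it can be made to act on them too. By theorems of Khor'kova and Kiso (see \cite{KV}) every shadow becomes a symmetry in a larger covering, but this covering is in general infinite-dimensional.

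Many examples have been found since \cite{R}. Hern\'andez Heredero and Reyes \cite{HR} computed the first order symmetries of a pseudo-potential covering of the Camassa--Holm equation, and found among them a semidirect sum of a loop algebra and the centerless Virasoro algebra. Li and Tian \cite{LT} carried the construction of \cite{R} over to two-component systems. Rasin and Schiff \cite{RS} observed that four parameter-dependent ``generating symmetries'' contain all the known symmetries of the Korteweg--de Vries equation, and raised the prospect of describing the symmetries of other integrable equations in this manner. Rasin \cite{Ra} computed generating symmetries for the Camassa--Holm equation. These works construct symmetries, or search for them in a fixed covering and within a fixed class of functions. No completeness theorem for arbitrary coverings appears to have been published for the equations considered here.

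Two results are proven below. Theorem \ref{main} says that in any finite-dimensional analytic covering the shadows are exactly the functions
\[
G=D_x\sum_{p\in\mathbb P^1}\Res_{z=p}\,(f\,n_p+\rho_p)\,dz .
\]
Here $z$ is the spectral parameter, $f$ is a rational function of $z$, $\rho_p$ is a formal quadratic expression in eigenfunctions at $p$, and $n_p$ is built from the $z$--derivatives of the eigenfunctions. Theorem \ref{lift} determines which shadows with $f=0$ are symmetries of an irreducible finite-dimensional covering. The symmetry of \cite{R} is the simplest nonlocal one among them, while the shadow given by a product of two independent eigenfunctions never extends.

That residues of this kind are shadows is known in substance, and goes back to the dressing construction of Orlov and Schulman \cite{OS}. The contributions of this paper are the converse statement and the criterion for extension. The proofs test a shadow against a formal, rapidly oscillating solution of the linearized equation. This idea is adapted from the method of formal symmetries \cite{MSS}, and is combined here with differential Galois theory.

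Section 2 introduces the equations, their coverings and their formal pseudo-potentials. Section 3 shows that every shadow acts on the linear problem by a rational gauge transformation and a rational change of $z$. Section 4 contains the two theorems and some examples.

\section{Camassa--Holm systems of pseudo-spherical type}

\subsection{The equations}

Fix $N\ge1$ and a polynomial $c(z)=c_Nz^N+\dots+c_0$ with $c_N\neq0$, and choose $\mu$ with $\mu^2=4/c_N$. Subscripts $x,t$ denote the total derivatives $D_x,D_t$, and $d=dx\,D_x+dt\,D_t$. The systems to be studied are
\begin{equation}\label{sys}
v_1=2u-\tfrac12c_Nu_{xx},\qquad
v_{i,t}+uv_{i,x}+2u_xv_i=v_{i+1,x}+\tfrac12c_{N-i}u_{xxx},
\end{equation}
in which $1\le i\le N$ and $v_{N+1}=0$.

\begin{example}\label{ex1}
The family of \cite{R} is
\[
m=\nu^2u_{xx}-\epsilon u,\qquad m_t+um_x+2mu_x=\tfrac23(1-\nu^{5/2})u_{xxx}.
\]
For $\nu\epsilon\ne0$ it is (\ref{sys}) with $N=1$, $v_1=-2m/\epsilon$ and $c=\frac4\epsilon\big(\nu^2z-\frac23(1-\nu^{5/2})\big)$. The Camassa--Holm equation corresponds to $c=4z$. For $N=2$, $c=4z^2$ and $v_2=\pm\varrho^2$ one obtains the two-component Camassa--Holm system.
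\end{example}

Set $P=z^N+v_1z^{N-1}+\dots+v_N$, $Q=P/c$, $V=z-u$, and
\[
J=-\tfrac12D_x^3+2QD_x+Q_x,\qquad L=D_t-VD_x+V_x .
\]
Then (\ref{sys}) implies $Q_t=JV$, which is the integrability condition of
\begin{equation}\label{lax}
\psi_{xx}=Q\psi,\qquad \psi_t=V\psi_x-\tfrac12V_x\psi .
\end{equation}
Thus (\ref{sys}) describes pseudo-spherical surfaces, and $\gamma=\psi_x/\psi$ is a quadratic pseudo-potential:
\begin{align}
\gamma_x&=Q-\gamma^2, \label{rx}\\
\gamma_t&=V(Q-\gamma^2)+V_x\gamma-\tfrac12V_{xx}. \label{rt}
\end{align}
The closed form $d\log\psi=\gamma\,dx+(V\gamma-\frac12V_x)\,dt$ is denoted by $\Theta$. Every product $\rho$ of two solutions of (\ref{lax}) satisfies $J\rho=L\rho=0$.

The linearization of $Q_t=JV$ is $\dot Q_t-V\dot Q_x-2V_x\dot Q=J\dot V$. It is solved by $(\dot Q,\dot V)=(Q_z,1)$. It is also solved by $(Jb,Lb)$ for any $b$, because $(D_t-VD_x-2V_x)J=JL$. This second variation is a gauge transformation. Indeed, by (\ref{rx}) and (\ref{rt}) the function $g=b\gamma-\frac12b_x$ satisfies
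\begin{equation}\label{gauge}
g_{xx}+2\gamma g_x=Jb,\qquad g_t-Vg_x=\gamma\,Lb-\tfrac12(Lb)_x ,
\end{equation}
which says that $\dot\psi=g\psi$ solves the linearization of (\ref{lax}).

Conversely, let $\psi_1,\psi_2$ solve (\ref{lax}) with $\psi_{1,x}\psi_2-\psi_1\psi_{2,x}=1$, and let $\dot\psi_1,\dot\psi_2$ solve its linearization for a given $(\dot Q,\dot V)$. Writing $\dot\psi_i=a\psi_i+b\psi_{i,x}$ and substituting, one finds that
\begin{equation}\label{voc}
b=\dot\psi_1\psi_2-\psi_1\dot\psi_2\quad\mbox{satisfies}\quad Jb=\dot Q,\ \ Lb=\dot V .
\end{equation}

\subsection{Coverings and shadows}

The equation manifold of (\ref{sys}) has coordinates $x$, $t$, $D_x^jv_i$, $D_t^ju$, $D_t^ju_x$, with $j\ge0$. Let $\K_0$ be the field of germs, at a fixed point, of meromorphic functions of finitely many of them. Its elements are called {\em local}. Real analytic objects are complexified.

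\begin{definition}
A covering of dimension $n<\infty$ is the field $\K$ of germs of meromorphic functions of finitely many of these coordinates and of new variables $w^1,\dots,w^n$, together with elements $D_xw^\beta,D_tw^\beta\in\K$ for which $[D_x,D_t]=0$. It is irreducible if the only solutions of $dF=0$ in $\K$ are the complex numbers.
\end{definition}

Derivations are always required to be $\C$--linear, to annihilate $x$ and $t$ (total derivatives excepted), and to obey the chain rule on germs.

\begin{definition}
A shadow is a derivation $X$, defined on $\K_0$, which commutes with $D_x$ and $D_t$. Equivalently, $G=Xu$ and $G_i=Xv_i$ solve the linearization of $(\ref{sys})$. A symmetry of $\K$ is a derivation $\K\to\K$ commuting with $D_x$ and $D_t$, and its restriction to $\K_0$ is its shadow.
\end{definition}

Fix an irreducible covering $\K$; the reducible case is treated in Remark \ref{red}. Adjoining Picard--Vessiot extensions \cite[Appendix D]{PS} and algebraic closures repeatedly, one obtains an algebraically closed differential field $\U\supset\K$ with constants $\C$, in which every compatible linear system has a full set of solutions. Any finite subset of $\U$ lies in a differential subfield $\F\supset\K$ of finite transcendence degree over $\K$. Such an $\F$ is called a {\em finite extension}. Shadows are allowed to take values in $\U$.

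Two facts from differential algebra are needed \cite{Ko,PS}.
\begin{itemize}
\item[(F1)] (Ostrowski--Kolchin.) Let $F\supset\C$ be a differential subfield of $\U$. Elements of $\U$ whose derivatives lie in $F$, and which are $\C$--linearly independent modulo $F$, are algebraically independent over $F$.
\item[(F2)] If a differential field $F$ has constants $k$, and $k'\supset k$ is a field with zero derivations, then $F\otimes_kk'$ has no proper nonzero differential ideal.
\end{itemize}

\subsection{Formal pseudo-potentials}

For $p\in\mathbb P^1$ let $\zeta=z-p$, or $\zeta=1/z$ if $p=\infty$. The point $p$ is {\em singular} if $p=\infty$ or $c(p)=0$, and {\em regular} otherwise. Set
\[
\Oo_p=\U[[\zeta]]\ \ (p\neq\infty),\qquad \Oo_\infty=\zeta\,\U[[\zeta]],\qquad
\s_p=\{\rho\in\U((\zeta)):J\rho=L\rho=0\}.
\]

At a root of $c$, Equation (\ref{rx}) has exactly two solutions in Puiseux series, $\gamma_\pm=\pm\sqrt Q+\cdots$. At $\infty$, Equation (\ref{rt}) has exactly two,
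\[
\gamma_\pm=\pm\frac\mu2+\frac{\pm\mu u-u_x+\mbox{const}}{2z}+O(z^{-2}).
\]
Their coefficients are found recursively and are local, up to the square root of $P(p)$.

In both cases the other Riccati equation also holds. If (\ref{rx}) holds, the defect $y$ of (\ref{rt}) satisfies the first of the equations
\begin{equation}\label{defect}
y_x=-2\gamma y,\qquad y_t=(V_x-2V\gamma)\,y ,
\end{equation}
and if (\ref{rt}) holds, the defect of (\ref{rx}) satisfies the second. The first has no nonzero Puiseux solution at a root of $c$, and the second has none at $\infty$, because their coefficients have poles there.

Put $r=1/(\gamma_+-\gamma_-)$. Then $\Theta_++\Theta_-=d\log r$, and the form $\Omega=\Theta_+-\Theta_-$ equals $(dx+V\,dt)/r$. At $\infty$ one has $r=\mu^{-1}+O(1/z)$ and
\begin{equation}\label{In}
2\Theta_+=d(\mu zt+\mu x+\kappa t)+\sum_{n\ge1}z^{-n}\,dI_n ,\qquad\kappa\in\C,\quad I_n\in\U .
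\end{equation}

If $p$ is regular, choose solutions $\psi_1,\psi_2\in\U[[\zeta]]$ of (\ref{lax}) with Wronskian $1$. Define
\begin{equation}\label{np}
n_p=\psi_1\partial_z\psi_2-\psi_2\partial_z\psi_1\ \ (p\mbox{ regular}),\qquad
n_p=-r\,\partial_z\!\int\Omega\ \ (p\mbox{ singular}).
\end{equation}
Primitives are taken coefficient by coefficient, and a zero coefficient is given the primitive zero.

\begin{lemma}\label{local}
{\em (a)} If $p$ is regular, then $\psi_1^2,\psi_1\psi_2,\psi_2^2$ form a basis of $\s_p$ over $\C((\zeta))$, and of $\s_p\cap\Oo_p$ over $\C[[\zeta]]$. If $p$ is singular, $\s_p$ is spanned by $r$, or by $\zeta^{1/2}r$ when $p$ is a root of $c$ of odd multiplicity.

{\em (b)} One has $n_p\in\U((\zeta))$, $Jn_p=-Q_z$ and $Ln_p=-1$.

{\em (c)} For each shadow $X$ there is $b_p\in\Oo_p$ with $Jb_p=XQ$ and $Lb_p=XV$.
\end{lemma}

\begin{proof}
Let $p$ be regular. The system $J\rho=L\rho=0$ has rank three, and the three products are independent at $\zeta=0$. This gives (a). The linearization of (\ref{lax}) can be solved order by order in $\U[[\zeta]]$, so (b) and (c) follow from (\ref{voc}).

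Let $p$ be singular and $\rho\in\s_p$. By (\ref{gauge}), the $x$--derivative of $g_\pm=\rho\gamma_\pm-\frac12\rho_x$ satisfies both equations (\ref{defect}), so it vanishes. Then $dg_\pm=0$, and $\rho/r=g_+-g_-$ is constant.

Next apply (\ref{voc}) to the formal exponentials $\psi_\pm$ with $d\log\psi_\pm=\Theta_\pm$ and $\psi_+\psi_-=r$. This gives (b), and the solution $b_p=r\int X\Omega$. Half-integer powers of $\zeta$ cancel in both products. At a root of $c$ the pole of $X\Omega$ is no worse than that of $1/r$. At $\infty$, (\ref{In}) shows that $X\Omega=O(1/z)$. Hence $b_p\in\Oo_p$.
\end{proof}

Write $C=\C((1/z))$, and let $\E$ be the subfield of $\U((1/z))$ generated by $\U$ and $C$.

\begin{lemma}\label{noalg}
Equation $(\ref{rt})$ has no solution algebraic over $\E$, and Equation $(\ref{rx})$ has no solution algebraic over $\U(z)$.
\end{lemma}

\begin{proof}
The coefficients of $\gamma_\pm$ at $\infty$ involve $u_x$. Suppose that there were a largest $l$ for which $D_t^lu$ or $D_t^lu_x$ occurs in them. Then the left side of (\ref{rt}) would contain a coordinate with $l+1$ time derivatives, and the right side would not. So these coefficients depend on infinitely many coordinates, and generate a field of infinite transcendence degree.

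An element algebraic over $\E$ is algebraic over $F((1/z))$ for some subfield $F\subset\U$ finitely generated over $\C$. By the Newton--Puiseux theorem it is a Puiseux series with coefficients algebraic over $F$. It is therefore different from $\gamma_\pm$, and does not solve (\ref{rt}). The second claim is proven in the same way at a root of $c$, using (\ref{rx}) and the coordinates $D_x^lv_i$.
\end{proof}

\section{Symmetries and pseudo-potentials}

\subsection{A test variation}

In this section $\gamma$, $\Theta$ and $r$ denote the series $\gamma_+$, $\Theta_+$ and $r$ at $\infty$. Let $S$ be a symbol with $dS=2\Theta S$, to be thought of as $\psi_+^2$, and let
\[
W=\U((1/z))\,S .
\]
The {\em degree} of $yS$ is the degree of $y$ in $z$. The operator $D_x$ does not raise degrees, and $D_t$ is multiplication by $\mu z$ plus an operator which does not raise degrees. Consequently,
\begin{equation}\label{inv}
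D_t-M\ \mbox{ is bijective on }W^n\mbox{ for every }n\times n\mbox{ matrix }M\mbox{ over }\U .
\end{equation}
Let $\A\subset\A_\E$ be the spans of $S,S_x,S_{xx}$ over $\U(z)$ and over $\E$. Their elements are $q(\gamma)S$, with $q$ a polynomial of degree at most two. Both spaces are stable under $D_x$ and $D_t$. They are three-dimensional, since $\gamma$ is transcendental over $\E$ by Lemma \ref{noalg}.

\begin{lemma}\label{irr}
The space $\A_\E$ has no proper nonzero $D_t$--stable subspace, and $\A$ has no proper nonzero $D_x$--stable subspace.
\end{lemma}

\begin{proof}
The discriminant of $q$ is a nondegenerate quadratic form, and it is invariant because (\ref{lax}) is trace-free. The orthogonal complement of a stable plane is thus a stable line, and it is enough to exclude lines.

Suppose that $q(\gamma)S$ spans a stable line. The polynomial $q$ is not constant, since $S_x/S$ and $S_t/S$ depend on $\gamma$. Stability is a polynomial identity in $\gamma$. Its lowest order term at a root of $q$ says that this root solves the corresponding Riccati equation, against Lemma \ref{noalg}.
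\end{proof}

\begin{lemma}\label{lead}
A solution $(G,G_1,\dots,G_N)$ of the linearization of $(\ref{sys})$ with values in $W$ is determined by $G$. The leading coefficient $y_0$ of $G$ satisfies $(D_x+2\mu)D_xy_0=0$.
\end{lemma}

\begin{proof}
The linearized equations are $G_1=2G-\frac12c_NG_{xx}$ and
\[
(D_t+uD_x+2u_x)G_i=G_{i+1,x}+\tfrac12c_{N-i}G_{xxx}-2v_iG_x-v_{i,x}G .
\]
The operator on the left raises degrees by exactly one. By descending induction, $G_i$ is determined by $G$ and has smaller degree than $G$. The leading term of the first equation then gives $\big(2-\frac12c_N(D_x+\mu)^2\big)y_0=0$, which is the claim.
\end{proof}

Let $\lambda$ be a second spectral parameter. The gauge variation at $\lambda$ generated by $b=S/(\lambda-z)$ is the familiar squared eigenfunction variation,
\begin{equation}\label{delta}
\delta u=S_x,\qquad \delta P(\lambda)=2\Delta S_x+\Delta_xS,\qquad
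\Delta=\frac{P(\lambda)-Q(z)c(\lambda)}{\lambda-z}.
\end{equation}
Here $\Delta$ is a polynomial in $\lambda$ of degree less than $N$. Its coefficients are $O(1/z)$, and their only poles in $z$ are at the roots of $c$. Since $JS=0$, one has $\delta v_1=2S_x-\frac12c_NS_{xxx}$. Thus (\ref{delta}) defines a shadow $\delta:\K_0\to\A$. Let $\A_0$ be the $\U$--span of $\delta\K_0$.

\begin{lemma}\label{ext}
The shadow $\delta$ extends to a derivation $\U\to W$ commuting with $D_x$ and $D_t$. If $\F$ is a finite extension, then $\delta\F\subset\F((1/z))S$, and the $\U$--span $\M(\F)$ of $\delta\F$ has finite dimension modulo $\A_0$. A derivation $\F\to W$ which commutes with $D_t$ and vanishes on $\K_0$ is zero.
\end{lemma}

\begin{proof}
Let $w$ consist of the variables $w^\beta$ and a transcendence basis of $\F$ over $\K$. An extension of $\delta$ to $\F$ is fixed by an arbitrary choice of $\delta w$, which gives the finiteness statement. The extension commutes with $D_t$ if and only if $D_t\delta w=\delta(D_tw)$. By (\ref{inv}) this system has exactly one solution, and its coefficients lie in $\F$. The same argument proves the last statement. Applied to $[\delta,D_x]$, that statement shows that $\delta$ commutes with $D_x$. By uniqueness the extensions to different $\F$ agree.
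\end{proof}

Let $\N$ be the kernel of $D_x$ in $\U$, and let $\F\N$ be the differential field generated by $\F$ and $\N$.

\begin{lemma}\label{indep}
One has $\delta\N=0$. For every finite extension $\F$, the finite sequences $(k_n)$ of complex numbers with $\sum k_nI_n\in\F\N$ form a finite-dimensional space.
\end{lemma}

\begin{proof}
Let $a\in\N$. By Lemma \ref{ext} there is a monic operator $A=\sum a_jD_t^j$, with $a_j\in\U$, such that $A\,\delta a\in\A$. Take one of least order. Applying $D_x$ and using minimality shows that $a_j\in\N$. Hence $D_x(A\,\delta a)=0$, and Lemma \ref{irr} gives $A\,\delta a=0$. Comparison of degrees yields $\delta a=0$.

It follows that $\delta(\F\N)\subset\M(\F)$. By Lemma \ref{ext}, it now suffices to show that the $\delta I_n$ are linearly independent over $\U$ modulo $\A_0$.

Put $b=S/(\lambda-z)$ and $g=b\gamma(\lambda)-\frac12b_x$, and expand in powers of $1/\lambda$. By (\ref{gauge}), $g_x$ solves the linearization of (\ref{rt}), which determines $\delta\gamma(\lambda)$ recursively. So $\delta\Theta(\lambda)=dg$. Since $D_t$ is injective on $W$,
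\begin{equation}\label{dI}
\sum_{n\ge1}\lambda^{-n}\,\delta I_n=\frac{2\gamma(\lambda)S-S_x}{\lambda-z}.
\end{equation}
The substitution $S\mapsto r$ defines a $\U(z)$--linear map $\A\to\U((1/z))$ which commutes with $D_x$ and $D_t$. By (\ref{delta}), and because $r_x=O(1/z)$, it sends $\A_0$ into $\Oo_\infty$. By (\ref{dI}) it sends $\delta I_n$ to $z^{n-1}+O(z^{n-2})$. The independence follows.
\end{proof}

\subsection{The action of a shadow on the linear problem}

Let $\partial_z$ act on $W$ through $\partial_zS=(\mu t-\sum nI_nz^{-n-1})S$. By (\ref{In}) it commutes with $D_x$ and $D_t$.

\begin{proposition}\label{rigid}
Let $X$ be a shadow with values in $\U$, and let $G=Xu$. There are $f\in C$ and $g\in\U((1/z))$ such that
\begin{equation}\label{fg}
dg=X\Theta-f\,\Theta_z,\qquad \delta G=D_x(2gS).
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: the commutator of $\delta$ and $X$.} Let $\F$ be a finite extension containing the values of $X$. Choose $g^0\in\U((1/z))$ with $dg^0=X\Theta$. For $y\in\K_0((1/z))$ set $X(yS)=(Xy+2g^0y)S$. This action commutes with $D_x$ and $D_t$, so $Z=\delta X-X\delta$ is a shadow with values in $W$. Moreover,
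\begin{equation}\label{Zu}
Zu=\delta G-D_x(2g^0S)=y\,S_x,\qquad y+2g^0\in\F((1/z)).
\end{equation}

{\em Step 2: all shadows with values in $W$.} The operator $B=\mu^{-1}\partial_z-t$ lowers degrees. It commutes with $D_x$ and with multiplication by elements of $\U$, and $[D_t,B]=-1$. For $a\in\N$ and $\varphi\in W$ define
\[
a*\varphi=\sum_{j\ge0}\frac{a^{(j)}}{j!}B^j\varphi,\qquad a^{(j)}=D_t^ja .
\]
The map $\varphi\mapsto a*\varphi$ commutes with $D_x$, with $D_t$ and with multiplication by $\U$. It therefore sends solutions of the linearized system to solutions. Its leading term is $a\varphi$. For $\vartheta\in C$, Leibniz' rule gives
\begin{equation}\label{leib}
a*(\vartheta\varphi)=\sum_{j\ge0}\frac{\partial_z^j\vartheta}{\mu^jj!}\;\big(a^{(j)}*\varphi\big) .
\end{equation}

Besides $S_x$ there is a second solution in $W$. Let
\[
\tilde S=r(-z)^2\exp\Big(-2\mu x-2\kappa t-2\sum_{n\ {\rm even}}I_nz^{-n}\Big)\,S .
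\]
By (\ref{In}), $d\tilde S=2\Theta_-(-z)\tilde S$. Hence (\ref{delta}), with $-z$ in place of $z$, shows that $\tilde S_x$ is the first component of a solution. The leading coefficients of $S_x$ and $\tilde S_x$ are constant multiples of $1$ and $e^{-2\mu x-2\kappa t}$, and these form a basis over $\N$ of the kernel of $(D_x+2\mu)D_x$. Using Lemma \ref{lead} and subtracting leading terms repeatedly, one obtains an expansion
\begin{equation}\label{exp}
Zu=\sum_{n\ge n_0}z^{-n}\big(a_n*S_x+\tilde a_n*\tilde S_x\big),\qquad a_n,\tilde a_n\in\N .
\end{equation}
Expansions of this form are unique.

{\em Step 3: a Galois derivation.} Let $\mathcal I$ be the space of elements of $\U$ whose derivatives lie in $\F\N$. It contains the $I_n$ and the coefficients of $g^0$. By Lemma \ref{indep} there is an {\em even} $l$ such that $I_l$ is independent of $I_1,\dots,I_{l-1}$ modulo $\F\N$. By (F1) there is then a derivation $\theta$ of $\F\N(\mathcal I)$ over $\F\N$ with
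\[
\theta\mathcal I\subset\C,\qquad \theta I_1=\dots=\theta I_{l-1}=0,\qquad\theta I_l=1 .
\]
It commutes with $D_x$ and $D_t$, since the commutators vanish on $\F\N$ and on $\mathcal I$.

Put $\vartheta(z)=\sum z^{-n}\theta I_n=z^{-l}+\cdots$ and $\hat\theta(yS)=(\theta y+\vartheta y)S$. The operator $\hat\theta$ commutes with $D_x$ and $\partial_z$, and hence with each map $a*$. Also
\[
\hat\theta S_x=\vartheta(z)S_x,\qquad \hat\theta\tilde S_x=-\vartheta(-z)\tilde S_x .
\]
Since $l$ is even, (\ref{leib}) gives
\begin{align*}
(\hat\theta-\vartheta)(a*S_x)&=-l\mu^{-1}z^{-l-1}\,a^{(1)}*S_x+\cdots,\\
(\hat\theta-\vartheta)(\tilde a*\tilde S_x)&=-2z^{-l}\,\tilde a*\tilde S_x+\cdots .
\end{align*}
The omitted terms carry lower powers of $z$. They are constant multiples of $a^{(j)}*S_x$, $j\ge1$, in the first line, and of $\tilde a^{(j)}*\tilde S_x$, $j\ge0$, in the second.

On the other hand, (\ref{Zu}) gives $(\hat\theta-\vartheta)Zu=-2(\theta g^0)S_x$, and $\theta g^0\in C$. Apply $\hat\theta-\vartheta$ to (\ref{exp}) and compare. Uniqueness of the expansion shows, by induction on $n$, that $\tilde a_n=0$ and $a_n^{(1)}\in\C$. Thus $a_n\in\C+\C t$. Since $t*S_x=\mu^{-1}\partial_zS_x$, it follows that
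\[
Zu=2h_0S_x-f\,\partial_zS_x\qquad\mbox{with } h_0,f\in C .
\]
The series $g=g^0+h_0-\frac12f\,\partial_zS/S$ satisfies (\ref{fg}).
\end{proof}

\begin{proposition}\label{rational}
For each shadow $X$ with values in $\U$ there is a unique pair $(f,b)\in\C(z)\times\U(z)$ such that
\begin{equation}\label{key}
XQ=fQ_z+Jb,\qquad XV=f+Lb .
\end{equation}
Moreover, $(\ref{fg})$ holds with this $f$ and with $g=b\gamma-\frac12b_x+h$ for some $h\in\C(z)$.
\end{proposition}

\begin{proof}
{\em Uniqueness.} Suppose that $(f,b)$ solves (\ref{key}) with $X=0$. By Lemma \ref{local}, $b-fn_\infty\in Cr$. If $f\ne0$, all the coefficients of $n_\infty/r$, and hence all the $I_n$, lie in one finite extension. This contradicts Lemma \ref{indep}. So $f=0$. Then $S\mapsto b$ defines a linear map $\A\to\U(z)$ whose kernel is a nonzero $D_x$--stable subspace, and $b=0$ by Lemma \ref{irr}.

{\em Existence over $\E$.} Take $f,g$ from Proposition \ref{rigid}. Set $\dot Q=XQ-fQ_z$ and $\dot V=XV-f$; both lie in $\E$. Applying $X-f\partial_z$ to (\ref{rx}) and to the definition of $\Theta$ gives
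\begin{equation}\label{geq}
g_{xx}+2\gamma g_x=\dot Q,\qquad g_t-Vg_x=\gamma\dot V-\tfrac12\dot V_x .
\end{equation}
For $\sigma=2gS$ these equations imply
\[
J\sigma=-2\dot QS_x-\dot Q_xS,\qquad L\sigma=\dot VS_x-\dot V_xS .
\]
Both right sides lie in $\A_\E$. Therefore $S\mapsto\sigma$ defines an $\E$--linear map $\A_\E\to W/\A_\E$ which commutes with $D_x$ and $D_t$.

By Lemma \ref{ext} there is a monic operator $A$ in $D_t$, with coefficients in $\U$, for which $A\,\delta G\in\A$. Since $\delta G=\sigma_x$, the kernel of the map contains $AS_x$, which is nonzero by comparison of degrees. By Lemma \ref{irr} the map is zero. This means that $\sigma\in\A_\E$, so $g$ is a polynomial in $\gamma$ over $\E$ of degree at most two.

A term $g_2\gamma^2$ in $g$ would contribute $2g_2\gamma^4$ to the first equation in (\ref{geq}), so $g_2=0$. Write $g=b\gamma-\frac12b_x+h$ with $b,h\in\E$. Subtracting (\ref{gauge}) from (\ref{geq}) and comparing powers of $\gamma$ gives $Jb=\dot Q$, $Lb=\dot V$ and $dh=0$.

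{\em Rationality.} By (F2), the ring $R=\U(z)\otimes_{\C(z)}C$ embeds in $\E$, and $\E$ is its field of fractions. The equations for $b$ show that the $R$--module spanned by $1,b,b_x,b_{xx}$ is stable under $D_x$ and $D_t$. Hence the common denominators of $b,b_x,b_{xx}$ form a nonzero differential ideal of $R$, and $b\in R$ by (F2).

Expand $f$ and $b$ in a basis of $C$ over $\C(z)$ which contains $1$. The components along the other basis vectors solve (\ref{key}) with $X=0$, so they vanish. Thus $f\in\C(z)$ and $b\in\U(z)$. Finally, $A\,\delta G\in\A$ now implies $h\,AS_x\in\A$, and so $h\in\C(z)$.
\end{proof}

\section{Nonlocal symmetries of the shallow water systems}

\subsection{Classification of shadows}

\begin{theorem}\label{main}
Let $f\in\C(z)$, and for each $p\in\mathbb P^1$ let $\rho_p\in\s_p$, with $\rho_p\in\Oo_p$ for all but finitely many $p$. Let $b\in\U(z)$ be the unique rational function such that $b-fn_p-\rho_p\in\Oo_p$ for all $p$. Then $(\ref{key})$ defines a shadow $X$ of $(\ref{sys})$, and
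\begin{equation}\label{res}
Xu=D_x\sum_{p\in\mathbb P^1}\Res_{z=p}\,(fn_p+\rho_p)\,dz .
\end{equation}
Conversely, every shadow with values in $\U$, and in particular every shadow in the covering $\K$, is obtained in this way. The correspondence is a linear isomorphism
\[
\{\mbox{shadows with values in }\U\}\;\cong\;\C(z)\,\oplus\bigoplus_{p\in\mathbb P^1}\s_p/(\s_p\cap\Oo_p).
\]
\end{theorem}

\begin{proof}
The function $b$ is the sum of the principal parts of $fn_p+\rho_p$ at the finite points and of the polynomial part at $\infty$. Put $b_p=b-fn_p-\rho_p$. By Lemma \ref{local}, the right sides of (\ref{key}) expand at $p$ as $Jb_p$ and $Lb_p$. Hence $c\,(fQ_z+Jb)$ and $f+Lb$ have no finite poles.

Write $b_\infty=\beta/z+O(z^{-2})$. Then
\[
f+Lb=-\beta_x,\qquad c\,(fQ_z+Jb)=\big(2\beta_x-\tfrac12c_N\beta_{xxx}\big)z^{N-1}+\cdots .
\]
These are variations of $V$ and $P$ of the required form, with $Xu=\beta_x$, and they satisfy the linearization of $Q_t=JV$ by Subsection 2.1. So $X$ is a shadow. The coefficient of $1/z$ in $b$ is the sum of its finite residues, which gives (\ref{res}).

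Conversely, let $X$ be a shadow. Take $(f,b)$ from Proposition \ref{rational} and $b_p$ from Lemma \ref{local}(c). Then $\rho_p=b-fn_p-b_p$ lies in $\s_p$, and it lies in $\Oo_p$ at every regular $p$ which is not a pole of $f$ or $b$. These data reproduce $X$. Since $(f,b)$ is unique, so are the classes of the $\rho_p$.
\end{proof}

Formula (\ref{res}) involves only finitely many Taylor coefficients of eigenfunctions and finitely many potentials of local conservation laws. Each of these shadows therefore lives in a finite-dimensional covering obtained by solving linear equations, and no other covering, however nonlinear, yields a further shadow.

\begin{remark}\label{red}
If $\K$ is reducible, let $k$ be the algebraic closure of its field of first integrals. The fields $k$ and $\K_0$ are linearly disjoint over $\C$, so the coefficients of $\gamma_\pm$ still have infinite transcendence degree over $k$. The proof of Theorem \ref{main} then applies without change with $k$ in place of $\C$. The only effect is that the points $p$ and the constants in $f$ and $\rho_p$ may depend on the first integrals.
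\end{remark}

\subsection{Extension of shadows to symmetries}

A shadow is called {\em isospectral} if $f=0$.

\begin{theorem}\label{lift}
Consider the following condition on an isospectral shadow with data $(\rho_p)$.
\begin{itemize}
\item[$(*)$] At each regular point $p$ with $\rho_p\notin\Oo_p$ one has $\rho_p\equiv\zeta^{-l_p}\psi_p^2$ modulo $\Oo_p$, where $l_p\ge1$ and $\psi_p\in\U[[\zeta]]$ solves $(\ref{lax})$ and has nonzero constant term.
\end{itemize}
{\em (a)} If an isospectral shadow is the shadow of a symmetry of an irreducible finite-dimensional covering, then $(*)$ holds.

\noindent{\em (b)} Conversely, if $(*)$ holds, then near any point at which $P(p)\neq0$ for all roots $p$ of $c$, formula $(\ref{res})$ gives the shadow of a symmetry of an irreducible covering of dimension $3\sum l_p$.
\end{theorem}

\begin{proof}
(a) Let $X\neq0$ be the symmetry and $\K$ the covering. First extend $X$ to a derivation of $\U$ commuting with $D_x$ and $D_t$. This is possible by Zorn's lemma. Indeed, on a differential extension of finite transcendence degree, the $\U$--valued derivations which restrict to multiples of $X$ form a finite-dimensional space with the flat connection $\xi\mapsto[d,\xi]$, and this space has a horizontal basis.

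Write $[b,\rho]=b\rho_x-b_x\rho$. With $b,g,h$ as in Proposition \ref{rational}, define an operator on $W$ by
\[
T(yS)=(Xy+2gy)S=(Xy)S+y\big([b,S]+2hS\big).
\]
It preserves $\A$, and by (\ref{fg}) it commutes with $D_x$ and $D_t$. The derivation $\delta X-T\delta:\K\to W$ vanishes on $u$ by (\ref{fg}). It therefore vanishes on $\K_0$ by Lemma \ref{lead}, and on $\K$ by Lemma \ref{ext}. Since $X\K\subset\K$, the operator $T$ preserves $\M(\K)$, and hence also $\M_0=\M(\K)\cap\A$.

Fix a regular point $p$. For $\alpha\in\A$ and $\rho\in\s_p$, let $\alpha(\rho)\in\U((\zeta))$ be the result of substituting $\rho$ for $S$. By (\ref{delta}), $\alpha(\rho)\in\Oo_p$ whenever $\alpha\in\A_0$ and $\rho\in\Oo_p$. Now $\M_0$ has finite dimension modulo $\A_0$. So for each fixed $\rho$, the poles of the series $\alpha(\rho)$, $\alpha\in\M_0$, have bounded order.

Let $b_p=\psi_2X\psi_1-\psi_1X\psi_2\in\Oo_p$. By (\ref{voc}) one may take $\rho_p=b-b_p$. Since $X$ annihilates the Wronskian, $X\rho=[b_p,\rho]$ for all $\rho\in\s_p$. It follows that
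\[
\alpha(\Lambda\rho)=(T\alpha)(\rho)-X\big(\alpha(\rho)\big),\qquad
\mbox{where }\ \Lambda\rho=[\rho_p,\rho]+2h\rho .
\]
The derivation $X$ does not increase pole orders. By induction on $j$, the poles of $\alpha(\Lambda^j\rho)$ have order bounded independently of $j$ and of $\alpha\in\M_0$.

Take $\alpha=S_x$, and let $\rho$ be an eigenvector of the $\C((\zeta))$--linear map $\Lambda$, adjoining $\zeta^{1/2}$ if necessary. One has $\rho_x\ne0$, since otherwise $J\rho=Q_x\rho\neq0$. Hence no eigenvalue of $\Lambda$ has a pole. If
\[
\rho_p=k_1\psi_1^2+2k_2\psi_1\psi_2+k_3\psi_2^2 ,
\]
these eigenvalues are $2h$ and $2h\pm2\sqrt{k_2^2-k_1k_3}$. Thus $k_2^2-k_1k_3$ has no pole.

Suppose that $\rho_p$ has a pole of order $l\geq1$. Then $k_1$ or $k_3$, say $k_1$, has a pole of order $l$, and
\[
\rho_p=k_1\Big(\psi_1+\frac{k_2}{k_1}\psi_2\Big)^2-\frac{k_2^2-k_1k_3}{k_1}\,\psi_2^2 .
\]
The last term lies in $\Oo_p$, and $\zeta^lk_1$ is a square in $\C[[\zeta]]$. This proves $(*)$.

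(b) For each point $p$ occurring in $(*)$, introduce series $\gamma_p$ and $\phi_p=\log\psi_p$ in $\zeta$ whose coefficients are new variables. Impose (\ref{rx}), (\ref{rt}) and $d\phi_p=\Theta$. The first part of the proof of Theorem \ref{main} gives a shadow $X$ in these variables. The function $b$ and its $x$--derivatives depend only on local functions and on the classes of the $\phi_p$ and $\gamma_p$ modulo $\zeta^{l_p}$.

Fix $p$, and write $l=l_p$ and $g=b\gamma_p-\frac12b_x$. Since $\psi_p^2\gamma_p=\frac12(\psi_p^2)_x$ and $b\equiv\zeta^{-l}\psi_p^2$ modulo regular series, $g$ has no pole at $p$. By (\ref{gauge}), the formulae
\[
X\phi_p=g,\qquad X\gamma_p=b_x\gamma_p+b\,(Q-\gamma_p^2)-\tfrac12b_{xx}
\]
extend $X$ to a derivation commuting with $D_x$ and $D_t$.

Replace $\gamma_p$ by $\gamma_p+\varepsilon$, with $\varepsilon=O(\zeta^{2l})$. Then $X\phi_p$ changes by $b\varepsilon=O(\zeta^l)$, and $X\gamma_p$ changes by $-2g\varepsilon-b\varepsilon^2=O(\zeta^{2l})$. So $X$ preserves the covering whose variables are the coefficients $\phi_{p,j}$, $j<l_p$, and $\gamma_{p,j}$, $j<2l_p$. Its dimension is $3\sum l_p$.

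It remains to check irreducibility. By (\ref{gauge}), $\delta$ extends to this covering through
\[
\delta\phi_p=\frac{\gamma_pS-\frac12S_x}{p+\zeta-z},\qquad \delta\gamma_p=D_x\delta\phi_p ,
\]
and by (\ref{inv}) it annihilates every first integral $F$. The elements $S,S_x,S_{xx}$ are still independent, because the coefficients of $\gamma$ involve infinitely many coordinates. The coefficient of $S_{xx}$ in $\delta\gamma_{p,j}$ is $\frac12(z-p)^{-j-1}$. The same function is the coefficient of $S_x$ in $\delta\phi_{p,j}$, which has no $S_{xx}$ term. Variations of local functions are regular at $z=p$. So $\delta F=0$ forces $F$ to be independent first of the $\gamma_{p,j}$ and then of the $\phi_{p,j}$. Thus $F$ is local, and inspection of its highest derivatives shows that it is constant.
\end{proof}

\begin{cor}
Let $\psi_1,\psi_2$ be independent solutions of $(\ref{lax})$ at a regular value $z=p$. Then $D_x(\psi_1\psi_2)$ is not the shadow of a symmetry of any irreducible finite-dimensional covering.
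\end{cor}

\begin{proof}
The only nontrivial datum is $\rho_p\equiv\psi_1\psi_2/\zeta$, and the quadratic form $\psi_1\psi_2$ is not a square.
\end{proof}

Two examples show where the known symmetries sit in this classification.

\begin{example}
Take the family of Example \ref{ex1}, $f=0$, and a single regular point with $\rho_p=\psi^2/\zeta$. Then $G=D_x(\psi^2)=2\gamma e^{2\phi}$ is, up to normalization, the shadow found in \cite{R}. The covering of Theorem \ref{lift}(b) has the three variables $\gamma$, $\phi$ and $\psi^2\gamma_z$ at $z=p$, which are equivalent to the three nonlocal variables used there. By Theorem \ref{lift}, these are the only extendable isospectral shadows whose data consist of one simple pole at a regular point.
\end{example}

\begin{example}
For the Camassa--Holm equation take $c=4z$, $\mu=1$ and $m=u-u_{xx}$. At $\infty$ one has $r=1-u/z+r_2/z^2+\cdots$, with $r_{2,x}=-u_t$. The data $\rho_\infty=z^jr$, $j\ge0$, give one hierarchy, which begins with $u_x$ and $u_t$. The data $\rho_0=z^{-j-3/2}r$ give the other, which begins with a multiple of $D_x(m^{-1/2})$. The choice $f=z$, with all $\rho_p=0$, gives the scaling symmetry $-(u+tu_t)$. The remaining rational functions $f$ give the shadows of Virasoro type.
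\end{example}

The degenerate members of the family of \cite{R} are not covered here. The Korteweg--de Vries equation has $c_N=0$. The Hunter--Saxton equation $u_{xxt}+uu_{xxx}+2u_xu_{xx}=0$ has the shadows $a'(t)-a(t)u_x$ for every function $a$, so its list must contain arbitrary functions. Theorem \ref{main} includes all shadows with $f\ne0$, but Theorem \ref{lift} does not decide which of them extend to symmetries of a finite-dimensional covering. That question is left open.

\end{document}
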